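\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[The least common multiple of a random set]{The least common multiple of a random set:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formulas of Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui for the least common multiple of a random subset of $\{1,\dots,n\}$, in their full range and with their error term. The mean is an average of Chebyshev's function at a single random point, and the concentration around it is proved without using primes.
\end{abstract}
\maketitle

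\section{Introduction}

For real $x>0$, Chebyshev's function $\psi(x)$ is the logarithm of the least common multiple of the positive integers up to $x$. The Prime Number Theorem says that $\psi(x)\sim x$. In the form due to de la Vall\'ee Poussin \cite[Theorem 6.9]{MV}, it provides a constant $c>0$ such that
\begin{equation}\label{pnt}
\psi(x)=x+O\left(xe^{-c\sqrt{\log x}}\right)\qquad (x\ge 2).
\end{equation}

Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui \cite{CRSZ} found the corresponding formulas for $\psi(A):=\log\lcm(A)$ when $A$ is a random subset of $[n]=\{1,\dots,n\}$. Here $\lcm(\emptyset)=1$. Their main theorem concerns the model $B(n,\delta)$, in which the events $a\in A$, for $a\in[n]$, are independent and have probability $\delta$.

\begin{theorem}[\cite{CRSZ}]\label{TH1}
Let $\delta=\delta(n)\in(0,1)$ satisfy $\delta n\to\infty$. Then, in $B(n,\delta)$, with probability tending to $1$,
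$$\psi(A)=(1+o(1))\,n\,\frac{\delta\log(1/\delta)}{1-\delta}.$$
\end{theorem}

Since $B(n,1/2)$ is the uniform distribution, this includes a counting statement.

\begin{cor}
All but $o(2^n)$ subsets of $[n]$ have least common multiple $2^{n+o(n)}$.
\end{cor}

Their second theorem concerns $S(n,k)$, the uniform distribution on the subsets of $[n]$ with exactly $k$ elements.

\begin{theorem}[\cite{CRSZ}]\label{TH2}
There is a constant $C>0$ with the following property. If $k=k(n)<n$ tends to infinity then, in $S(n,k)$, with probability tending to $1$,
$$\psi(A)=\left(1+O\left(e^{-C\sqrt{\log k}}\right)\right)k\,\frac{\log(n/k)}{1-k/n}.$$
\end{theorem}

The purpose of this note is to deduce both theorems from two observations. The first is that the mean of $\psi(A)$ in $B(n,\delta)$ equals the mean of $\psi(n/G)$, where $G$ is a geometric random variable, while the main term equals the mean of $n/G$. A linear bound for $|\psi(x)-x|$ therefore compares the two at once, uniformly in $\delta$. The second is that a single element changes $\psi(A)$ by at most $\log n$. This alone bounds the variance and carries the result from one model to the other.

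On the distribution of primes we use only $\psi(x)\sim x$ for Theorem \ref{TH1}, and only \eqref{pnt} for Theorem \ref{TH2}. In the last section we compare the argument with earlier ones and give the origin of its ingredients.

\section{Random sets in $B(n,\delta)$. Proof of Theorem \ref{TH1}}

In this section $0<\delta<1$, and we write
$$X=\psi(A),\qquad k=\delta n,\qquad M=k\,\frac{\log(1/\delta)}{1-\delta},$$
where $k$ need not be an integer. All implied constants are absolute.

\begin{lemma}\label{step}
If $S\subseteq[n]$ and $a\in[n]$, then $0\le\psi(S\cup\{a\})-\psi(S)\le\log n$.
\end{lemma}

\begin{proof}
The number $\lcm(S\cup\{a\})$ is a multiple of $\lcm(S)$ and divides $a\lcm(S)$.
\end{proof}

\subsection{Expectation}
Let $G$ be a geometric random variable with parameter $\delta$, so that $\PP(G=r)=\delta(1-\delta)^{r-1}$ for $r=1,2,\dots$.

\begin{prop}\label{mean}
We have $\EE(X)=\EE(\psi(n/G))$ and $M=\EE(n/G)$.
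\end{prop}

\begin{proof}
Let $m$ run over the prime powers $p^j$, $j\ge1$, and put $\Lambda(p^j)=\log p$. By unique factorization, $\log N=\sum_{m\mid N}\Lambda(m)$ and $\psi(x)=\sum_{m\le x}\Lambda(m)$. Now $m$ divides $\lcm(A)$ exactly when $A$ contains one of the $\lfloor n/m\rfloor$ multiples of $m$ in $[n]$. This has probability $1-(1-\delta)^{\lfloor n/m\rfloor}=\PP(G\le n/m)$. Hence
$$\EE(X)=\sum_m\Lambda(m)\,\PP(m\le n/G)=\EE(\psi(n/G)).$$
The second identity is the expansion $\log(1/\delta)=\sum_{r\ge1}(1-\delta)^r/r$.
\end{proof}

Put $\eta(y)=\sup_{x\ge y}|\psi(x)/x-1|$. By the Prime Number Theorem, and because $\psi$ vanishes on $(0,2)$, the function $\eta$ is bounded on $(0,\infty)$ and tends to $0$ at infinity.

\begin{cor}\label{meancor}
We have $|\EE(X)-M|\le\eta(\sqrt k)\,M+O(\sqrt k)$.
\end{cor}

\begin{proof}
For every $x>0$,
$$|\psi(x)-x|\le\eta(\sqrt k)\,x+O(\sqrt k),$$
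since the first term covers $x\ge\sqrt k$ and the second covers $x<\sqrt k$. Set $x=n/G$ and take expectations.
\end{proof}

\subsection{Variance}
We need the following standard case of the Efron--Stein inequality \cite{ES,St}, and include its proof.

\begin{prop}\label{var}
Let $f$ be a real function on the subsets of $[n]$ such that $|f(S\cup\{a\})-f(S)|\le L$ for all $S$ and $a$. Then the variance of $f$ in $B(n,\delta)$ satisfies $V(f)\le\delta nL^2$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The functions $f_0(S)=f(S)$ and $f_1(S)=f(S\cup\{n\})$ satisfy the hypothesis on the subsets of $[n-1]$, and $|f_1-f_0|\le L$. Conditioning on whether $n\in A$ gives
\begin{align*}
V(f)&=(1-\delta)V(f_0)+\delta V(f_1)+\delta(1-\delta)\big(\EE(f_1-f_0)\big)^2\\
&\le\delta(n-1)L^2+\delta L^2,
\end{align*}
where the moments of $f_0$ and $f_1$ are taken in $B(n-1,\delta)$.
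\end{proof}

We can now prove Theorem \ref{TH1}. Assume that $k\ge4$. Lemma \ref{step} and Proposition \ref{var} give $\EE|X-\EE(X)|\le\sqrt{V(X)}\le\sqrt k\log n$, so by Corollary \ref{meancor}
\begin{equation}\label{abs}
\EE|X-M|\le\eta(\sqrt k)\,M+O(\sqrt k\log n).
\end{equation}
Clearly $M\ge k\log(n/k)$, and $M\ge k$ because $\log(1/\delta)\ge1-\delta$. Thus $k\log n=k\log(n/k)+k\log k\le M(1+\log k)$, and dividing \eqref{abs} by $M$ we get
\begin{equation}\label{rel}
\EE\left|\frac XM-1\right|\ll\eta(\sqrt k)+\frac{\log k}{\sqrt k}.
\end{equation}
The right side tends to $0$ as $k=\delta n\to\infty$, and Theorem \ref{TH1} follows from Markov's inequality. \qed

\section{Random sets in $S(n,k)$. Proof of Theorem \ref{TH2}}

Let $k$ be an integer with $4\le k<n$, put $\delta=k/n$, and define $M$ as before. Order $[n]$ uniformly at random and let $A_j$ be the set of the first $j$ elements. Let $Y$ be a binomial variable with parameters $n$ and $\delta$, independent of the order. Then $A_k$ has distribution $S(n,k)$. The set $A_Y$ has distribution $B(n,\delta)$, since it equals a given set of size $j$ with probability $\PP(Y=j)/\binom nj=\delta^j(1-\delta)^{n-j}$.

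One of these two sets contains the other, so Lemma \ref{step} gives
$$\EE|\psi(A_k)-\psi(A_Y)|\le\EE|Y-k|\,\log n\le\sqrt{V(Y)}\,\log n\le\sqrt k\log n.$$
By the triangle inequality, \eqref{abs} also holds for $X=\psi(A_k)$, and hence so does \eqref{rel}.

Take $C=c/3$, so that $2C<c/\sqrt2$. By \eqref{pnt}, the right side of \eqref{rel} is $O(e^{-2C\sqrt{\log k}})$. Markov's inequality now yields
$$\PP\left(\left|\frac{\psi(A_k)}M-1\right|>e^{-C\sqrt{\log k}}\right)\ll e^{-C\sqrt{\log k}},$$
which proves Theorem \ref{TH2}. \qed

\section{Earlier proofs and the role of the Prime Number Theorem}

The closest earlier proof, and the only one we know that covers the full range of either theorem, is the original one \cite{CRSZ}. It involves three computations, each of which is avoided here.

For the mean, Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui expand $\psi(A)$ over prime powers, and we follow them in this. They then group terms and sum by parts to reach the series $\delta\sum_r\psi(n/r)(1-\delta)^{r-1}$, so Proposition \ref{mean} is a probabilistic form of their Proposition 2.1. To estimate the series they cut it at a point depending on $\delta$ and $n$, bound the head with \eqref{pnt}, bound the tail separately, and optimize the cut. Once the series is read as an expectation, it is enough to average one linear inequality. The fact that the limiting constant equals $\EE(1/G)$ was noted by Alsmeyer, Kabluchko and Marynych \cite{AKM}, and Wang, Yang and Zhou \cite{WYZ1} attach an independent geometric variable to each prime in $(\sqrt n,n]$.

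For the variance, \cite[Proposition 2.2]{CRSZ} computes a covariance for every pair of prime powers and then estimates a double sum weighted by greatest common divisors. Lemma \ref{step} and Proposition \ref{var} give the same bound $\delta n\log^2n$, with constant $1$ and with no sum over primes.

For sets of fixed size, \cite[Section 3]{CRSZ} compares the first and second moments in the two models, using double counting and Chernoff's bound. Both Lemma \ref{step} and the estimate $\EE|Y-k|\le\sqrt k$ appear in that comparison. We apply them to the sets themselves, so no moment of $\psi(A)$ in $S(n,k)$ has to be computed. The coupling is a familiar one in the theory of random graphs \cite[Chapter 1]{JLR}. Buraczewski, Iksanov and Marynych \cite{BIM} also use nested sets of fixed size, to compare $S(n,k)$ with independent sampling when $k=o(n)$.

For fixed $\delta$ much finer results are known, including a functional central limit theorem \cite{AKM} and large deviation principles \cite{WYZ1}. Theorem \ref{TH1} for fixed $\delta$ is also proved again, in a model with dependence, in \cite[Section 3.2]{WYZ2}. These arguments begin by discarding the primes up to $\sqrt n$, at a cost of $O(\sqrt n)$. That bound exceeds the main term when $\delta n\log n=o(\sqrt n)$, whereas \eqref{rel} holds for all densities at once.

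Finally, the two classical results that we have quoted, which \cite{CRSZ} also uses, are no stronger than the theorems require. If $\delta=1-n^{-2}$, then $M\sim n$ and $A=[n]$ with probability at least $1-1/n$, so Theorem \ref{TH1} implies $\psi(n)\sim n$. If $k=n-1$, then $M=n+O(1)$ and $\psi(A)=\psi(n)+O(\log n)$ by Lemma \ref{step}, so Theorem \ref{TH2} implies \eqref{pnt} for some $c>0$.

\end{document}
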